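# A short proof of a sharp bound for the dimension of divisibility on an interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haiman proved that the divisibility order on the integers in $[N/\kappa,N]$ has dimension $O((\log\kappa)^3/(\log\log\kappa)^2)$. We give a short, explicit proof that the dimension is at most $3q^2$ for every prime $q$ with $q^q\ge\kappa^{12}$. This implies Haiman's theorem with a smaller constant. It also improves the bound to $O((\log\kappa/\log\log\kappa)^2)$, which matches the lower bound of Lewis and Souza. A separate short argument proves Haiman's general theorem on weighted multisets.

## 1. Introduction

The *dimension* of a finite poset $P$ is the least $d$ such that $P$ embeds in a product of $d$ chains [2]. Write $\mathcal D_I$ for the positive integers in an interval $I$, ordered by divisibility. Throughout, $N$ is a positive integer, $\kappa>1$ is real, and $\log$ is the natural logarithm.

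### Previous results

Lewis and Souza [8, Theorem 1.1] proved that

$$\dim \mathcal D_{[1,N]}\ \ge\ \Big(\frac1{16}-o(1)\Big)\Big(\frac{\log N}{\log\log N}\Big)^2. \tag{1}$$

Souza and Versteegen [10] proved an upper bound exceeding this by a factor of order $\log\log\log N$.

Lewis and Souza also showed that $\dim\mathcal D_{[N/\kappa,N]}\le\kappa(\log\kappa)^{1+o(1)}$, independently of $N$. The main theorem of Haiman [5] improves this to

$$\dim\mathcal D_{[N/\kappa,N]}\ \le\ \max\Big(688\frac{(\log\kappa)^3}{(\log\log\kappa)^2},\,2\Big). \tag{2}$$

I know of no better bound uniform in $N$, and of no other proof of (2).

### What is new

**Theorem 1.** *If $q$ is a prime with $q^q\ge\kappa^{12}$, then $\dim\mathcal D_{[N/\kappa,N]}\le 3q^2$ for every $N$.*

**Corollary 2.**

(a) *If $\kappa<3$, then $\dim\mathcal D_{[N/\kappa,N]}\le2$. If $\kappa\ge3$, then*

$$\dim\mathcal D_{[N/\kappa,N]}\le 768(\log\kappa)^2\le416\frac{(\log\kappa)^3}{(\log\log\kappa)^2}.$$

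*In particular, (2) holds.*

(b) *As $\kappa\to\infty$, uniformly in $N\ge\kappa$,*

$$\Big(\frac1{16}-o(1)\Big)\Big(\frac{\log\kappa}{\log\log\kappa}\Big)^2\le\dim\mathcal D_{[N/\kappa,N]}\le(432+o(1))\Big(\frac{\log\kappa}{\log\log\kappa}\Big)^2.$$

The lower bound in (b) is due to Lewis and Souza, and the upper bound is new. The case $\kappa=N$ removes the factor $\log\log\log N$ from the bound in [10].

Haiman's proof of (2) first splits the poset according to large prime factors. It then handles two kinds of incomparable pairs by two probabilistic constructions, one of which is imported from [1]. It ends with an explicit estimate for Chebyshev's function.

The proof of Theorem 1 uses one explicit construction for all primes and all pairs. Beyond unique factorization, it needs only the fact that a nonzero polynomial over a field has no more roots than its degree. Bertrand's postulate then gives (2).

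Haiman derives (2) from a theorem on weighted multisets. We do not need that theorem, but Section 4 gives a short proof of it too, again with a smaller constant.

### Sources of the ideas

Graphs of polynomials were used as nearly disjoint sets by Kautz and Singleton [6] and by Erdős, Frankl and Füredi [3]. Families with small intersections were applied to dimension by Kierstead [7], and to separate ranges of primes in [10]. Restricting to blocks of coordinates and breaking ties in opposite directions comes from Brightwell, Kierstead, Kostochka and Trotter [1].

Two grids offset by half a step appear in [5], with one scale for each block. Compare also Rabinovitch's theorem that semiorders have dimension at most three [9]. Here the grids are nested, as in the shifted-grid arguments of harmonic analysis, and all scales are used at once. This allows a single family of polynomials, of varying degrees, to handle all the primes.

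### Convention

A *test* on $P$ is an order-preserving map $F$ from $P$ to a chain. A pair $(a,b)$ *passes* the test if $F(a)\le F(b)$. By definition, $\dim P\le d$ if there are $d$ tests such that every pair passing all of them satisfies $a\le b$. When a test takes tuples as values, they are compared lexicographically.

## 2. Proof of Theorem 1

Let $e_p(m)$ be the exponent of the prime $p$ in $m$. Say that $a$ and $b$ *differ at* $p$ if $e_p(a)\ne e_p(b)$.

**Lemma 3.** *There are three tests on $\mathcal D_{[1,N]}$ with the following property. If $a\neq b$, the pair $(a,b)$ passes all three, and $p$ is the largest prime at which $a$ and $b$ differ, then*

$$e_p(a)<e_p(b)\qquad\text{and}\qquad b/a>p^{1/6}.$$

*Proof.* Let $w_p$ be the number of the form $3^j$, $j\in\mathbb Z$, with $\frac13\log p<w_p\le\log p$. Letting $p$ run through the primes up to $N$ in **decreasing** order, define

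$$A(m)=\big(e_p(m)\big)_p,\qquad B_u(m)=\Big(\Big\lfloor\frac{\log m}{w_p}-u\Big\rfloor,\ -e_p(m)\Big)_p\quad\text{for }u\in\{0,\tfrac12\}.$$

Thus $B_u(m)$ has two consecutive entries for each prime. Now let $a\ne b$, and let $p$ be the largest prime at which they differ.

Suppose that $a\mid b$. Clearly $A(a)<A(b)$. Since $\log b\ge\log a+w_p$, the floor entry for $p$ strictly increases from $a$ to $b$. Earlier floor entries do not decrease, and earlier exponent entries are equal. Hence $B_u(a)<B_u(b)$. So all three maps are tests.

Suppose instead that $(a,b)$ passes all three. The test $A$ gives $e_p(a)<e_p(b)$, so the entry $-e_p$ decreases from $a$ to $b$. To pass $B_u$, some earlier entry must increase, and this can only be the floor entry of a prime $p'\ge p$. Thus the interval $(\log a,\log b]$ contains a point of $w_{p'}(\mathbb Z+u)$.

Because $w_{p'}/w_p$ is an odd integer, we have $w_{p'}(\mathbb Z+u)\subseteq w_p(\mathbb Z+u)$. So $(\log a,\log b]$ contains both a point of $w_p\mathbb Z$ and a point of $w_p(\mathbb Z+\frac12)$. Therefore $\log(b/a)>w_p/2>\frac16\log p$. ∎

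*Proof of Theorem 1.* Write each prime $p$ in base $q$ as $p=\sum_j c_jq^j$. Let $\Gamma_p\subseteq\mathbb F_q^2$ be the graph of the polynomial $\sum_jc_jX^j\in\mathbb F_q[X]$. This polynomial has degree at most $\log_qp$, and distinct primes give distinct polynomials. Hence

$$|\Gamma_p|=q,\qquad |\Gamma_p\cap\Gamma_{p'}|\le\log_qp\quad\text{whenever }p>p'. \tag{3}$$

For $m\le N$ and $z\in\mathbb F_q^2$, put

$$m_z=\prod_{p\,:\,z\in\Gamma_p}p^{e_p(m)}.$$

Then $m_z\le N$, the map $m\mapsto m_z$ preserves divisibility, and $\prod_z m_z=m^q$. Applying the three tests of Lemma 3 to each $m_z$ gives $3q^2$ tests on $\mathcal D_{[N/\kappa,N]}$.

Suppose that $a\ne b$ lie in $[N/\kappa,N]$ and that $(a,b)$ passes all these tests. We must show that $a\mid b$.

Let $p_1>\dots>p_k$ be the primes at which $a$ and $b$ differ. Put $L_0=0$ and $L_i=\log_q(p_1\cdots p_i)$. Say that $p_i$ *owns* the points of $\Gamma_{p_i}$ that lie on none of $\Gamma_{p_1},\dots,\Gamma_{p_{i-1}}$. By (3), it owns at least $(q-L_{i-1})_+$ points, where $t_+=\max(t,0)$.

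If $z$ has no owner, then $a_z=b_z$. If $p_i$ owns $z$, then $p_i$ is the largest prime at which $a_z$ and $b_z$ differ, so Lemma 3 gives

$$e_{p_i}(a)<e_{p_i}(b)\qquad\text{and}\qquad 6\log_q(b_z/a_z)>\log_qp_i=L_i-L_{i-1}. \tag{4}$$

Sum over $z$. Since $b/a\le\kappa\le q^{q/12}$, we obtain

$$\frac{q^2}{2}\ \ge\ 6q\log_q\frac ba\ =\ \sum_z6\log_q\frac{b_z}{a_z}\ >\ \sum_{i=1}^k(L_i-L_{i-1})(q-L_{i-1})_+\ \ge\ \int_0^{L_k}(q-s)_+\,ds.$$

The strict inequality holds because $p_1$ owns a point. The last inequality holds because the integrand is nonincreasing.

If $L_k\ge q$, the integral equals $q^2/2$, a contradiction. So $L_k<q$, and every $p_i$ owns a point. By (4), $e_{p_i}(a)<e_{p_i}(b)$ for all $i$. Thus $a\mid b$. ∎

## 3. Choosing $q$: proof of Corollary 2

(a) Suppose that $\kappa<3$. Write $m=2^jc$ with $c$ odd. Comparable elements of $[N/\kappa,N]$ have the same $c$, so the two tests $m\mapsto(c,j)$ and $m\mapsto(-c,j)$ suffice.

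Suppose that $\kappa\ge3$, and put $\lambda=\log\kappa>1$. By Bertrand's postulate there is a prime $q$ with $8\lambda<q\le16\lambda$. Then $\log q>2$, so $q\log q>12\lambda$. Theorem 1 gives the bound $3q^2\le768\lambda^2$. The second inequality in (a) follows from $0<\log\lambda\le2\sqrt\lambda/e$ and $768\cdot4/e^2<416$. **This completes the proof of (2).**

(b) Again put $\lambda=\log\kappa$. By the prime number theorem, the least prime $q$ with $q\log q\ge12\lambda$ is $(12+o(1))\lambda/\log\lambda$. Theorem 1 now gives the upper bound, for every $N$.

If $N\ge\kappa$, then $\lceil N/\kappa\rceil\le2N/\kappa$. So multiplication by $\lceil N/\kappa\rceil$ embeds $\mathcal D_{[1,\kappa/2]}$ in $\mathcal D_{[N/\kappa,N]}$, and the lower bound follows from (1). ∎

## 4. Weighted multisets

This section is independent of Sections 2 and 3. Let $n\ge2$, let $0<v_1\le\dots\le v_n$, and let $k<\ell$ be real. Order the set

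$$M=\{x\in\mathbb Z_{\ge0}^n:\ k\le v\cdot x\le\ell\}$$

coordinatewise. (For $n=1$ it would be a chain.) Let $r\le n$ be a positive integer with $v_1+\dots+v_r\ge2(\ell-k)$. Haiman [5] proved that $\dim M\le43r^2\log n$, extending a theorem of [1] on layers of the Boolean lattice.

**Theorem 4.** *Under these hypotheses, $\dim M\le r+16r^2\lceil\log n\rceil\le34r^2\log n$.*

The main simplification is that a single linear test removes the weights.

*Proof.* Put $H=\{r,\dots,n\}$, $d=\lceil\log n\rceil$ and $T=rd$. For $R\subseteq H$, write $x(R)=\sum_{i\in R}x_i$.

Among all functions $\{1,\dots,T\}\to\{1,\dots,8r\}$, the proportion agreeing with a given one in at least $d$ places is at most

$$\binom{rd}{d}(8r)^{-d}\le(e/8)^d<e^{-d}\le1/n.$$

So we can greedily choose, as in [4], one function for each $i\in H$ such that any two agree in fewer than $d$ places. Let $\Gamma_i$ be their graphs. For each point $z$ of the $T\times8r$ grid, let $R_z=\{i\in H:z\in\Gamma_i\}$.

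Use the following $r+16r^2d$ tests:

1. the coordinates $x_1,\dots,x_{r-1}$;
2. the linear form $v\cdot x-v_r\,x(H)$;
3. for each $R=R_z$, the two tuples $\big(x(R),(x_i)_{i\in R}\big)$ and $\big(x(R),(-x_i)_{i\in R}\big)$.

The form in item 2 is order-preserving because its coefficients are nonnegative. The maps in item 3 are order-preserving because, if $x\le y$, then either $x$ and $y$ agree on $R$ or $x(R)<y(R)$.

Suppose that $x,y\in M$ and that $(x,y)$ passes all the tests. Put $h=y-x$ and $S=\{i\in H:h_i\ne0\}$. Item 1 gives $h_i\ge0$ for $i<r$. Item 2 gives

$$v_r\,h(H)\le v\cdot h\le\ell-k\le rv_r/2,$$

so $h(H)\le r/2$.

If $R_z$ misses $S$, then $h(R_z)=0$. If $R_z$ meets $S$, then $h(R_z)\ge1$, since a tie in the first entry would cause one of the two tests in item 3 to fail. Therefore

$$\Big|\bigcup_{i\in S}\Gamma_i\Big|\le\sum_zh(R_z)=T\,h(H)\le rT/2.$$

But any $r$ of the graphs cover at least $rT-\binom r2d=(r+1)T/2$ points. Hence $|S|<r$.

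For each $i\in S$, the other graphs indexed by $S$ thus cover fewer than $rd=T$ points of $\Gamma_i$. At a remaining point $z$ we have $R_z\cap S=\{i\}$, so $h_i=h(R_z)\ge1$. This proves that $x\le y$.

Finally, $d\le2\log n$ for $n\ge2$, so $r+16r^2d\le17r^2d\le34r^2\log n$. ∎
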